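\documentclass[10pt,reqno]{article}
\usepackage{latexsym, amsmath, amssymb, a4}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\pf}{\medskip \noindent {\sl Proof}. \ }
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Weak Eshelby Conjecture for Media with a Convex Acoustic Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak Eshelby conjecture asserts that only an ellipsoidal inclusion carries a uniform field for all uniform loadings. It was proved for an isotropic matrix by Kang and Milton and by Liu. We prove it for every three dimensional medium whose acoustic determinant has a convex sublevel set. No material symmetry is required, and coupled-field media such as piezoelectric crystals are included. More generally, we prove it in every dimension when the logarithm of the acoustic determinant has a nonpositive Fourier transform away from the origin. The proof rests on a sharp inequality, valid for all bounded measurable sets, in which equality characterizes ellipsoids. We also obtain a linear stability estimate and an anisotropic elastic analogue of the P\'olya-Szeg\"o theorem. The conjecture is not settled here for media which violate the sign condition.
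\end{abstract}

\section{Introduction}

A homogeneous body whose gravitational field is affine in its interior must be an ellipsoid. This converse of Newton's theorem is due to Dive \cite{dive} and Nikliborc \cite{nik}. Eshelby \cite{esh57,esh61} found that a uniform transformation strain in an ellipsoidal inclusion produces a uniform strain there, and he conjectured the corresponding converse. The weak form of his conjecture assumes uniformity for all transformation strains, and the strong form assumes it for a single one.

For an isotropic matrix the weak form was proved by Kang and Milton \cite{KM} and by Liu \cite{liu}. Both proofs extract the Newtonian potential of the inclusion from the elastic field. Ellipsoids retain the uniformity property in an anisotropic matrix \cite{mura}, but there the Newtonian potential is in general not part of the field, and the equations have no maximum principle. The planar anisotropic problem was solved by Xu, Zhao, Gross and Wang \cite{xu}. The three dimensional one is recorded as open in Parnell's review \cite{parnell}. Yuan, Huang and Wang \cite{YHW} proved the conjecture for particular tensors in each of four symmetry classes. In the cubic class, for instance, they take $C_{12}+C_{44}=0$, which decouples the system into scalar equations. Our purpose is to treat an explicit class of media, with nonempty interior, in which neither symmetry nor decoupling is assumed.

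Let us describe the setting precisely. A medium in $\RR^d$, $d\ge2$, with $N$ field components is a real tensor $C=(C_{ijkl})$, where $1\le i,k\le N$ and $1\le j,l\le d$, such that $C_{ijkl}=C_{klij}$. Repeated indices are summed. The acoustic tensor and the acoustic determinant are
\beq
K_{ik}(\xi)=C_{ijkl}\xi_j\xi_l, \qquad p(\xi)=|\det K(\xi)|.
\eeq
We always assume that $p(\xi)\ne0$ for $\xi\ne0$, so that $p$ is a homogeneous polynomial of degree $2N$. Conductivity corresponds to $N=1$, elasticity to $N=d$, and piezoelectricity to $N=d+1$. We do not assume that $K$ is positive definite.

Let $\Om$ be a bounded measurable set of positive measure, with indicator function $\chi$. For a constant $N\times d$ matrix $E$, let $u^E$ solve the transformation problem
\beq \label{trans}
\p_j\big(C_{ijkl}(\p_l u_k-E_{kl}\chi)\big)=0 \ \mbox{ in } \RR^d, \qquad u(x)\to0 \ \mbox{ as } |x|\to\infty .
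\eeq
A domain (a connected open set) has {\it Eshelby's uniformity property} if $\nabla u^E$ is constant in it for every $E$. In elasticity only the symmetric part of $E$ enters, and it is equivalent to ask that the strain be constant. By an ellipsoid we mean a set which differs from a solid ellipsoid by a null set. For Lipschitz domains this qualification is unnecessary.

Our hypothesis on the medium is the following.
\begin{quote}
(P) \ The Fourier transform of $\log p$ is nonpositive in $\RR^d\setminus\{0\}$.
\end{quote}
We shall see that this transform is a smooth function away from the origin. If it is negative there, we say that (P) holds strictly.

\begin{thm}[Weak Eshelby conjecture under (P)] \label{main}
Suppose that the medium satisfies {\rm (P)}. Then every bounded domain with Eshelby's uniformity property is an ellipsoid.
\end{thm}

The next theorem gives conditions under which Theorem \ref{main} applies.

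\begin{thm} \label{media}
Condition {\rm (P)} holds in each of the following cases.
\begin{itemize}
\item[\rm (a)] $d=3$ and the set $\{\xi: p(\xi)\le1\}$ is convex.
\item[\rm (b)] $d=3$ and $\max p\le(1+1/N)\min p$ on the surface of some ellipsoid centered at the origin.
\item[\rm (c)] $d\ge2$ and $p$ is a product of positive definite quadratic forms, or $C$ is sufficiently close to a tensor for which this is so. In this case {\rm (P)} holds strictly.
\end{itemize}
\end{thm}

In three dimensional elasticity $p$ is proportional on the unit sphere to $(v_1v_2v_3)^2$, where the $v_i$ are the three wave speeds. Thus (b) covers every crystal, triclinic or not, in which $v_1v_2v_3$ varies with the direction by a factor of at most $2/\sqrt3$. Case (c) contains all isotropic elastic media and all planar media.

Only a small part of the uniformity property is needed. Define a vector field $g$ by
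\beq \label{defg}
g_j=\frac1N\sum_{r=1}^N u_r^{\,e_r\otimes e_j}, \qquad j=1,\dots,d.
\eeq
Its gradient is a single contraction of the tensor field $E\mapsto\nabla u^E$. Let $x_0$ be the centroid of $\Om$ and let $J=\int_\Om(x-x_0)\otimes(x-x_0)\,dx$. Theorem \ref{main} is a consequence of the following inequality.

\begin{thm} \label{ineq}
Suppose that {\rm (P)} holds. For every bounded measurable set $\Om$ of positive measure,
\beq \label{sharp}
\int_\Om (x-x_0)\cdot J^{-1}g(x)\,dx\le1,
\eeq
with equality if and only if $\Om$ is an ellipsoid. Equality holds whenever $g$ agrees almost everywhere on $\Om$ with an affine map.
\end{thm}

The inequality also shows that a nearly uniform field forces a nearly ellipsoidal shape. Let $\delta(\Om)$ be the infimum, over constant matrices $A$, of the Lipschitz constant of $g(x)-Ax$ on $\Om$. For a convex domain it is at most the oscillation of $\nabla g$ in $\Om$.

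\begin{thm} \label{stab}
Suppose that {\rm (P)} holds strictly. Let $\Om_*$ be the ellipsoid $\{(x-x_0)\cdot J^{-1}(x-x_0)\le t\}$ with the same volume as $\Om$. Then
\beq
|\Om\,\triangle\,\Om_*|\le c\,\delta(\Om)\,|\Om|,
\eeq
where $c$ depends only on the medium and on an upper bound for the condition number of $J$.
\end{thm}

Kang and Milton deduced the P\'olya-Szeg\"o conjecture from the fact that only ellipsoids attain the lower Hashin-Shtrikman bound. This fact extends to our media. Let $C$ and $\widetilde C$ be the elasticity tensors of the matrix and of the inclusion, and suppose that $C$ and $\widetilde C-C$ are positive definite on symmetric matrices. If a uniform strain $\varepsilon$ applied at infinity produces the strain $e(u)$, the elastic polarization tensor $M$ is defined by $M\varepsilon=\int_\Om(\widetilde C-C)e(u)\,dx$. In the following statement traces are taken on the space of symmetric matrices.

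\begin{cor} \label{ps}
Suppose that $C$ satisfies {\rm (P)} and that $\Om$ is a bounded domain. Then
\beq \label{HS}
|\Om|\Tr(CM^{-1})\le\Tr\big(C(\widetilde C-C)^{-1}\big)+d,
\eeq
with equality if and only if $\Om$ is an ellipsoid.
\end{cor}

The bound itself is of a standard type, see \cite{lipton,milton}. For an isotropic matrix the case of equality was studied in \cite{ACKLMZ}.

The main point of the proof is that the kernel of $g$ is radial in every medium, however anisotropic. The left-hand side of (\ref{sharp}) is then a weighted average of one dimensional integrals along chords, and (P) says that the weight is nonnegative. A nonnegative function which measures the deviation from an ellipsoid by means of chords was used by Mortazavi \cite{mort} for the strong conjecture in an isotropic matrix, in work which also reproves a theorem of Song. This is the closest earlier argument known to us. Condition (P) is the condition of Kalton, Koldobsky, Yaskin and Yaskina \cite{KKYY} for $(\RR^d,p^{1/2N})$ to embed in $L_0$, and Theorem \ref{media}(a) is an application of their work.

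In section 2 we compute the kernel of $g$. Section 3 contains the proofs of Theorems \ref{ineq} and \ref{main}, and section 4 that of Theorem \ref{media}. We prove Theorem \ref{stab} in section 5 and Corollary \ref{ps} in section 6.

\section{Volume potentials}

We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $\omega_d$ denotes the area of the unit sphere $S$. We recall a standard fact \cite[Theorems 7.1.16 and 7.1.18]{horm}. A function which is smooth away from the origin and homogeneous of degree $-1$ is the Fourier transform of a locally integrable kernel, which is smooth away from the origin and homogeneous of degree $1-d$. The values of the kernel on $S$ depend continuously on the restriction of the function to $S$, in the $C^\infty$ topology.

The solution of (\ref{trans}) is given by
\beq \label{four}
\widehat{u^E}(\xi)=-iK(\xi)^{-1}(CE)\xi\ \hat\chi(\xi), \qquad (CE)_{il}=C_{ilkj}E_{kj}.
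\eeq
So $u^E$ is the convolution of $\chi$ with a kernel of this type. In particular it is continuous, and $\nabla u^E\in L^2(\RR^d)$ by Plancherel's theorem.

\begin{lem} \label{radial}
For every medium, $g=k*\chi$ with
\beq \label{kern}
k(z)=\nu\Big(\frac z{|z|}\Big)\frac z{|z|^d},
\eeq
where $\nu$ is a smooth, real, even function on $S$ and $\int_S\nu\,d\theta=1$. Moreover $\dv g=\chi$. Condition {\rm (P)} is equivalent to $\nu\ge0$, and its strict form to $\nu>0$.
\end{lem}

\pf By (\ref{defg}) and (\ref{four}) we have $g=k*\chi$, where
$$
\hat k_j=-\frac iN (K^{-1})_{ri}\,C_{ilrj}\,\xi_l .
$$
On the other hand $\p_jK_{ir}=(C_{rlij}+C_{ilrj})\xi_l$, and $K^{-1}$ is symmetric. Hence
\beq \label{symbol}
\hat k_j=-\frac i{2N}\Tr(K^{-1}\p_jK)=-\frac i{2N}\,\p_j\log p .
\eeq
This symbol is odd and purely imaginary, so $k$ is odd and real.

Let $f$ be the tempered distribution with $\hat f=-\frac1{2N}\log p$. Since $d\ge2$, the distributional gradient of $\log p$ coincides with the pointwise one. Thus (\ref{symbol}) says that $k=zf$. Away from the origin, $f=z\cdot k/|z|^2$ is therefore smooth, even and homogeneous of degree $-d$. This gives (\ref{kern}) with $\nu=f|_S$. As $\log p$ is even, its Fourier transform is a negative multiple of $f$, which proves the assertions about (P).

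Finally, Euler's identity gives $i\xi\cdot\hat k=1$. So $\dv k$ is the Dirac mass, $\dv g=\chi$, and the flux $\int_S\nu\,d\theta$ of $k$ through $S$ equals one. \qed

Kernels of the form (\ref{kern}) behave well under linear maps. If $T$ is invertible, then $g'(y)=Tg(T^{-1}y)$ equals $k'*\chi_{T\Om}$, where $k'(w)=|\det T|^{-1}Tk(T^{-1}w)$. This kernel has the form (\ref{kern}) with
\beq \label{change}
\nu'(\theta)=\frac{1}{|\det T|\,|T^{-1}\theta|^d}\ \nu\Big(\frac{T^{-1}\theta}{|T^{-1}\theta|}\Big).
\eeq
Its divergence is again the Dirac mass, so $\int_S\nu'd\theta=1$. The matrix $J$ becomes $|\det T|\,TJT^{\top}$, and the left-hand side of (\ref{sharp}) is unchanged. After a translation, and taking for $T$ a multiple of $J^{-1/2}$, we may therefore assume that
\beq \label{normal}
x_0=0,\qquad J=sI \ \mbox{ for some } s>0,\qquad |\Om|=|B|,
\eeq
where $B$ is the unit ball. We use this normalization in sections 3 and 5, and drop the primes. In those sections only the form of the kernel is used.

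\section{Proof of the weak Eshelby conjecture}

We start on the real line.

\begin{lem} \label{line}
For a bounded measurable set $I\subset\RR$ let
$$
\Delta(I)=4\int_It^2\,dt-\int_I\int_I|t-t'|\,dt\,dt'.
$$
Then $\Delta(I)\ge0$, with equality if and only if $I$ agrees up to a null set with $(-L/2,L/2)$, where $L=|I|$.
\end{lem}

\pf Let $\gamma(t)=\frac12\int_I{\rm sign}(t-t')\,dt'$. This Lipschitz function increases from $-L/2$ to $L/2$, and $\gamma'=\chi_I$. Hence $\int_I\gamma^2dt=L^3/12$. By symmetry,
$$
\int_I\int_I|t-t'|\,dt\,dt'=2\int_I\int_It\ {\rm sign}(t-t')\,dt\,dt'=4\int_It\,\gamma(t)\,dt.
$$
It follows that
\beq
\Delta(I)=2\int_I(t-\gamma(t))^2dt+2\Big(\int_It^2dt-\frac{L^3}{12}\Big).
\eeq
Among sets of measure $L$, the centered interval is the unique minimizer of $\int t^2dt$, and the minimum is $L^3/12$. So both terms are nonnegative, and the second vanishes only for that interval. For that interval $\gamma(t)=t$ on $I$, so the first term vanishes too. \qed

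For $\theta\in S$ and $y\in\theta^\perp$ let $I_{\theta,y}=\{t:y+t\theta\in\Om\}$, and define
\beq
D(\theta)=\int_{\theta^\perp}\Delta(I_{\theta,y})\,dy\ \ge0 .
\eeq
By Fubini's theorem and (\ref{normal}),
\beq \label{DH}
D(\theta)=4s-H(\theta),\qquad H(\theta)=\int_\Om\int_{\RR}\chi(x+r\theta)\,|r|\,dr\,dx .
\eeq
The following identity holds whatever the sign of $\nu$.

\begin{lem} \label{identity}
Under the normalization {\rm (\ref{normal})},
\beq \label{id}
s-\int_\Om x\cdot g\,dx=\frac14\int_S\nu(\theta)D(\theta)\,d\theta .
\eeq
\end{lem}

\pf Since $k$ is odd and locally integrable, we may symmetrize:
$$
\int_\Om x\cdot g\,dx=\frac12\int_\Om\int_\Om(x-y)\cdot k(x-y)\,dx\,dy
=\frac12\int_\Om\int_\Om\nu\Big(\frac{x-y}{|x-y|}\Big)\frac{dx\,dy}{|x-y|^{d-2}} .
$$
Put $y=x+r\theta$, so that $dy=r^{d-1}dr\,d\theta$. The values $r>0$ contribute exactly one half of $H(\theta)$, as one sees by interchanging the two points. Thus, for every even bounded function $\nu$,
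\beq \label{polar}
\int_\Om\int_\Om\nu\Big(\frac{x-y}{|x-y|}\Big)\frac{dx\,dy}{|x-y|^{d-2}}=\frac12\int_S\nu(\theta)H(\theta)\,d\theta .
\eeq
Now use (\ref{DH}) and $\int_S\nu\,d\theta=1$. \qed

\begin{lem} \label{ball}
If $D=0$ almost everywhere on a nonempty open set $U\subset S$, then $\Om=B$ up to a null set.
\end{lem}

\pf Let $G$ be the group of orthogonal maps $O$ such that $\chi\circ O=\chi$ almost everywhere. It is closed, because $O\mapsto\chi\circ O$ is continuous in $L^1$. If $D(\theta)=0$, then by Lemma \ref{line} almost every $I_{\theta,y}$ is a centered interval, so the reflection $R_\theta$ in $\theta^\perp$ belongs to $G$. Hence $R_\theta\in G$ for all $\theta\in U$.

Fix $\theta_0\in U$. The products $R_\theta R_{\theta_0}$ with $\theta\in U$ include all small rotations of any two dimensional plane containing $\theta_0$. So $G$ contains all rotations of such planes. These carry $\theta_0$ to any point of $S$. By conjugation $G$ contains every reflection, and hence every orthogonal map.

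Thus $\Om=\{x:|x|\in F\}$ up to a null set, for some $F\subset(0,\infty)$. Take one direction with $D(\theta)=0$. For almost every $y\in\theta^\perp$ the set $\{t:\sqrt{|y|^2+t^2}\in F\}$ is a centered interval, up to a null set. So $F\cap(|y|,\infty)$ is either null or an interval with left endpoint $|y|$. Letting $|y|\to0$ we find that $\Om$ is a centered ball. It has the volume of $B$. \qed

\noindent{\sl Proof of Theorem \ref{ineq}}. Under (\ref{normal}) the inequality (\ref{sharp}) reads $\int_\Om x\cdot g\,dx\le s$. It follows from (\ref{id}), since $\nu\ge0$ and $D\ge0$.

If $\Om$ is an ellipsoid, then after normalization it is $B$. Hence $D\equiv0$ and equality holds. Conversely, suppose that equality holds. The continuous function $\nu$ has integral one, so it is positive on a nonempty open set. On this set $D=0$ almost everywhere, and Lemma \ref{ball} applies.

Finally, suppose that $g(x)=Ax+b$ almost everywhere on $\Om$. The gradient of a Sobolev function vanishes almost everywhere on its zero set, so $\nabla g=A$ almost everywhere on $\Om$. Since $\dv g=\chi$, we get $\Tr A=1$. By (\ref{normal}),
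$$
\int_\Om x\cdot g\,dx=s\Tr A=s,
$$
which is equality in (\ref{sharp}). \qed

\noindent{\sl Proof of Theorem \ref{main}}. Since $\Om$ is connected, each $u^E$ is affine in $\Om$. By (\ref{defg}) so is $g$, and Theorem \ref{ineq} shows that $\Om$ is an ellipsoid. \qed

\section{Media satisfying condition (P)}

In this section we prove Theorem \ref{media}.

\medskip\noindent{\sl Case} (a). Under the assumption, $\|\xi\|=p(\xi)^{1/2N}$ is a norm on $\RR^3$. It is proved in \cite[Theorem 3.1 and Corollary 4.3]{KKYY} that for every norm on $\RR^3$ the Fourier transform of $\log\|\xi\|$ is a nonpositive distribution outside the origin. This is (P).

\medskip\noindent{\sl Case} (b). Condition (P) is invariant under linear changes of $\xi$, so we may take the surface to be the unit sphere. By (\ref{symbol}), the Fourier transform of $z\cdot k(z)=\nu(z/|z|)/|z|$ is $\frac1{2N}\nabla^2\log p$, where $\nabla^2$ is the Laplacian.

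We use the classical formula by which Green's functions in anisotropic elasticity are computed \cite{mura}. If $w$ is even, smooth away from the origin and homogeneous of degree $-2$ in $\RR^3$, then its inverse Fourier transform at $\theta\in S$ is $\frac1{8\pi^2}\int_{S\cap\theta^\perp}w\,d\varphi$. In polar coordinates in the plane $\theta^\perp$ we have $\log p=2N\log r+a(\varphi)$. The in-plane part of the Laplacian equals $a''(\varphi)$ on the unit circle and integrates to zero. Therefore
\beq \label{funk}
\nu(\theta)=\frac1{16\pi^2N}\int_{S\cap\theta^\perp}(\theta\cdot\nabla)^2\log p\ d\varphi .
\eeq

Fix $\omega\in S\cap\theta^\perp$, put $n=2N$, and let $P(t)=p(\omega\cos t+\theta\sin t)$. Since $p(\omega+\tau\theta)=(1+\tau^2)^NP(\arctan\tau)$, the integrand of (\ref{funk}) at $\omega$ is $n+(\log P)''(0)$. We show that this is nonnegative.

Let $m=\min_Sp$ and $h=\frac12(\max_Sp-m)$. By assumption $\eta:=h/m\le1/n\le1/2$. The Bernstein-Szeg\"o inequality \cite[section 5.1]{BE} states that
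$$
(Q')^2+n^2Q^2\le n^2\max Q^2
$$
for real trigonometric polynomials $Q$ of degree at most $n$. Applied to $P-m-h$ it gives $|P'|\le nh$. Applied next to $P'$ it gives $(P'')^2+n^2(P')^2\le n^4h^2$. Hence there is $\sigma\in[0,1]$ with $|P''(0)|=n^2h\sigma$ and $P'(0)^2\le n^2h^2(1-\sigma^2)$. As $P\ge m$ and $\eta(1+\sigma)\le1$,
$$
(\log P)''(0)\ge-n^2\big(\eta\sigma+\eta^2(1-\sigma^2)\big)\ge-n^2\eta\ge-n .
$$
Thus $\nu\ge0$.

\medskip\noindent{\sl Case} (c). The kernel with symbol $-i\xi/|\xi|^2$ is $z/(\omega_d|z|^d)$. If $p(\xi)=\prod_{a=1}^N\xi\cdot A_a\xi$ with $A_a$ positive definite, then (\ref{symbol}) and (\ref{change}) give
$$
\nu(\theta)=\frac1{N\omega_d}\sum_{a=1}^N\frac1{\sqrt{\det A_a}\ (\theta\cdot A_a^{-1}\theta)^{d/2}}>0 .
$$
By the continuity recalled in section 2, $\nu$ remains positive for all nearby tensors. This completes the proof. \qed

\section{Proof of the stability estimate}

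We now prove Theorem \ref{stab}. The normalization (\ref{normal}) takes $\Om_*$ to $B$. By (\ref{change}) it changes $\min\nu$ and $\delta(\Om)$ only by factors controlled by the condition number of $J$. So we may assume (\ref{normal}) and $\nu\ge\nu_0>0$. Put
\beq
V=|\Om\,\triangle\,B|,\qquad W=\int_\Om|x|^2dx-\int_B|x|^2dx=\int_{\Om\triangle B}\big||x|^2-1\big|\,dx ,
\eeq
where the last equality uses $|\Om|=|B|$. The part of $B$ on which $1-|x|^2<t$ has measure at most a constant times $t$, and $|B\setminus\Om|=V/2$. Hence
\beq \label{bath}
W\ge c_0V^2
\eeq
for some $c_0>0$ depending only on $d$.

We first bound the left-hand side of (\ref{id}) from below. By (\ref{polar}) with $\nu=1$,
$$
\int_SH\,d\theta=2\int_\Om\int_\Om|x-y|^{2-d}dx\,dy.
$$
The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} says that, for a given volume, this integral is largest for the ball. (When $d=2$ it depends only on the volume.) For the ball $D=0$, so that $H=4s_B$ with $s_B=\frac1d\int_B|x|^2dx$. Thus $\int_SD\,d\theta\ge4\omega_d(s-s_B)=4\omega_dW/d$, and
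\beq \label{lower}
s-\int_\Om x\cdot g\,dx\ge c_1W,\qquad c_1=\nu_0\omega_d/d .
\eeq

For an upper bound, let $\delta>\delta(\Om)$; there is nothing to prove if $\delta(\Om)$ is infinite. Choose $A$ so that $g(x)-Ax$ is $\delta$-Lipschitz on $\Om$. By Kirszbraun's theorem this function extends to a $\delta$-Lipschitz map $r_0$ on $\RR^d$. Almost everywhere on $\Om$ we have $\dv r_0=1-\Tr A=:\beta$, and hence $|\beta|\le d\delta$. Define
$$
r(x)=r_0(x)-r_0(0)-\frac\beta d\,x .
$$
Then $r$ is $2\delta$-Lipschitz, $r(0)=0$, and $\dv r=0$ almost everywhere on $\Om$. On $\Om$ the field $g-r$ is affine with divergence one. So (\ref{normal}) gives
$$
s-\int_\Om x\cdot g\,dx=-\int_\Om x\cdot r\,dx .
$$
Since $|x\cdot r|\le2\delta|x|^2$, replacing $\Om$ by $B$ changes the last integral by at most $2\delta(W+V)$. Integration by parts yields
$$
\Big|\int_Bx\cdot r\,dx\Big|=\frac12\Big|\int_{B\setminus\Om}(1-|x|^2)\dv r\,dx\Big|\le d\delta W .
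$$
Combining these estimates with (\ref{lower}), we arrive at
\beq
c_1W\le(d+2)\delta W+2\delta V .
\eeq
If $(d+2)\delta\le c_1/2$, then $W\le4\delta V/c_1$, and (\ref{bath}) gives $V\le4\delta/(c_0c_1)$. Otherwise $V\le2|B|\le4(d+2)|B|\delta/c_1$. Letting $\delta$ decrease to $\delta(\Om)$ finishes the proof. \qed

\section{Proof of the anisotropic P\'olya-Szeg\"o theorem}

It remains to prove Corollary \ref{ps}. We work in the space of symmetric matrix fields in $L^2(\Om)$, with inner product $\langle\cdot,\cdot\rangle$. Given such a field $\tau$, extended by zero, let $w$ be the finite energy solution of $\dv(Ce(w)-\tau)=0$ in $\RR^d$, and put $\Lambda\tau=e(w)|_\Om$. The operator $\Lambda$ is bounded, self-adjoint and nonnegative. Its symbol $\Lambda(\xi)$ maps $\tau$ to the symmetric part of $\xi\otimes K(\xi)^{-1}\tau\xi$. So $\Lambda(\xi)C$ is a projection onto the symmetric parts of the matrices $\xi\otimes a$, $a\in\RR^d$, and its trace is $d$.

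If the strain $\varepsilon$ is applied at infinity, the polarization $\tau=(\widetilde C-C)e(u)|_\Om$ satisfies $e(u)=\varepsilon-\Lambda\tau$ in $\Om$. In other words,
\beq
\Acal\tau=\varepsilon,\qquad \Acal:=(\widetilde C-C)^{-1}+\Lambda .
\eeq
The operator $\Acal$ is positive definite. Hence so is $M$, because $\varepsilon:M\varepsilon=\langle\tau,\Acal\tau\rangle$.

For a constant symmetric matrix $\sigma$, let $\Acal_0\sigma$ be the mean of $\Acal\sigma$ over $\Om$. Plancherel's theorem gives
\beq \label{trace}
\Tr(C\Acal_0)=\Tr\big(C(\widetilde C-C)^{-1}\big)+d .
\eeq
Choose $\varepsilon=|\Om|M^{-1}\sigma$, so that $\tau$ has mean $\sigma$. Then
\beq \label{square}
\langle\tau-\sigma,\Acal(\tau-\sigma)\rangle=|\Om|\ \sigma:\big(\Acal_0-|\Om|M^{-1}\big)\sigma .
\eeq
So $\Acal_0-|\Om|M^{-1}$ is positive semidefinite. Since $C$ is positive definite, (\ref{HS}) follows from (\ref{trace}).

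By (\ref{square}), equality holds in (\ref{HS}) if and only if $\tau=\sigma$ for every $\sigma$. This happens exactly when $\Lambda$ maps constants to constants. As $\Lambda(CE)$ is the strain of $u^E$ in $\Om$, this is Eshelby's uniformity property. Ellipsoids have this property \cite{mura}, and by Theorem \ref{main} no other bounded domain does. \qed

We close by stating what has not been proved. The identity (\ref{id}) holds in every medium, but it gives no conclusion when $\nu$ changes sign. For such media this paper does not settle the weak conjecture. Nor does it settle the remaining cases of the strong conjecture, which are listed for an isotropic matrix in \cite{mort}.

\begin{thebibliography}{99}

\bibitem{ACKLMZ} H. Ammari, Y. Capdeboscq, H. Kang, H. Lee, G.W. Milton and H. Zribi, Progress on the strong Eshelby's conjecture and extremal structures for the elastic moment tensor, J. Math. Pures Appl. 94 (2010), 93--106.

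\bibitem{BE} P. Borwein and T. Erd\'elyi, {\sl Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{dive} P. Dive, Attraction des ellipso\"{\i}des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton, Bull. Soc. Math. France 59 (1931), 128--140.

\bibitem{esh57} J.D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, Proc. Roy. Soc. London A 241 (1957), 376--396.

\bibitem{esh61} J.D. Eshelby, Elastic inclusions and inhomogeneities, in {\sl Progress in Solid Mechanics II}, North-Holland, 1961, 87--140.

\bibitem{horm} L. H\"ormander, {\sl The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{KKYY} N.J. Kalton, A. Koldobsky, V. Yaskin and M. Yaskina, The geometry of $L_0$, Canad. J. Math. 59 (2007); arXiv:math/0412371.

\bibitem{KM} H. Kang and G.W. Milton, Solutions to the P\'olya-Szeg\"o conjecture and the weak Eshelby conjecture, Arch. Ration. Mech. Anal. 188 (2008), 93--116.

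\bibitem{LL} E.H. Lieb and M. Loss, {\sl Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{lipton} R. Lipton, Inequalities for electric and elastic polarization tensors with applications to random composites, J. Mech. Phys. Solids 41 (1993), 809--833.

\bibitem{liu} L.P. Liu, Solutions to the Eshelby conjectures, Proc. R. Soc. A 464 (2008), 573--594.

\bibitem{milton} G.W. Milton, {\sl The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{mort} H. Mortazavi, An inequality for equilibrium measures and the strong Eshelby conjecture for inclusions that do not rotate, arXiv:2612.48237.

\bibitem{mura} T. Mura, {\sl Micromechanics of Defects in Solids}, 2nd ed., Martinus Nijhoff, 1987.

\bibitem{nik} W. Nikliborc, Eine Bemerkung \"uber die Volumpotentiale, Math. Z. 35 (1932), 625--631.

\bibitem{parnell} W.J. Parnell, The Hill and Eshelby tensors for ellipsoidal inhomogeneities in the Newtonian potential problem and linear elastostatics, arXiv:1507.07165.

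\bibitem{xu} B.-X. Xu, Y.-T. Zhao, D. Gross and M.-Z. Wang, Proof of the strong Eshelby conjecture for plane and anti-plane anisotropic inclusion problems, J. Elasticity 97 (2009).

\bibitem{YHW} T. Yuan, K. Huang and J. Wang, Solutions to the generalized Eshelby conjecture for anisotropic media: proofs of the weak version and counter-examples to the high-order and the strong versions, arXiv:2105.08295.

\end{thebibliography}
\end{document}
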